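# The implications among the principles below BD-N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubarsky and Diener showed that three consequences of Ishihara's principle BD-N do not imply it and are unprovable in IZF. These are the closure of anti-Specker spaces under products (ASP), the Riemann permutation theorem (RPT), and the Cauchyness of partially Cauchy sequences (PC). They asked which implications hold among them, with and without choice. We determine all implications between conjunctions of the four principles, over IZF and over IZF with countable or dependent choice. RPT implies PC outright. The converse, known under countable choice, fails without it. ASP is unprovable even from dependent choice together with RPT and PC, already for totally bounded subsets of [0,1].

## 1. Introduction

### The principles

CC and DC denote countable and dependent choice. As in the models of [10], reals are Dedekind reals. "Cauchy" has its usual $\forall\varepsilon\,\exists N$ meaning, and IZF proves that Cauchy sequences of reals converge.

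A sequence $(z_n)$ in $X\sqcup\{*\}$, where $X$ is a metric space, *avoids* $\xi\in X$ if there are $N$ and $\delta>0$ such that $d(z_n,\xi)\ge\delta$ whenever $n\ge N$ and $z_n\ne *$. The space $X$ is *anti-Specker* if every such sequence that avoids every point of $X$ is eventually $*$. Products carry the maximum metric.

A sequence $(x_n)$ is *partially Cauchy* if $\operatorname{diam}\{x_n,\dots,x_{h(n)}\}\to0$ for every $h:\mathbb N\to\mathbb N$ with $h(n)\ge n$. It suffices to consider strictly increasing $h$ with $h(n)>n$.

- **BD-N** [7]. An inhabited countable set $S\subseteq\mathbb N$ is bounded if it is *pseudobounded*, that is, if every sequence $(s_n)$ in $S$ eventually satisfies $s_n<n$.
- **ASP.** The product of two anti-Specker spaces is anti-Specker.
- **RPT.** If every rearrangement of a real series converges, the series converges absolutely.
- **PC.** Every partially Cauchy sequence of reals is Cauchy.

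### Previous results

In Bishop-style mathematics, which includes choice, BD-N implies ASP (Bridges [2]), RPT (Berger, Bridges, Diener and Schwichtenberg [1]) and PC (Richman, see [10]). Diener [3, §4.2] later derived RPT, in the same setting, from the metric-space form of PC. He uses the term "almost Cauchy".

Lubarsky [9] constructed a topological model of IZF + DC + ASP + ¬BD-N. Lubarsky and Diener [10] showed that it satisfies RPT and PC. Thus
$$\text{IZF + DC + ASP + RPT + PC + ¬BD-N is consistent.}\tag{1}$$
They also refuted each of ASP, RPT and PC in a model of IZF. Those three arguments rest on connectedness and do not give models with choice.

Normann [11] showed that the extensional realizability model over Kleene's $K_2$ realizes neither RPT nor PC, but does realize ASP for metric spaces with a naming in Baire space.

### Results

Our metatheory is ZFC, assumed consistent.

**Main Theorem.** *Let $\Gamma\subseteq\{\text{BD-N},\mathrm{ASP},\mathrm{RPT},\mathrm{PC}\}$, and let $\varphi$ be one of these four principles.*

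**(a)** *IZF + $\Gamma$ proves $\varphi$ if and only if $\varphi\in\Gamma$, or $\varphi$ is PC and $\mathrm{RPT}\in\Gamma$.*

**(b)** *IZF + DC + $\Gamma$ proves $\varphi$ if and only if $\varphi\in\Gamma$, or BD-N $\in\Gamma$, or $\varphi\in\{\mathrm{RPT},\mathrm{PC}\}$ and $\Gamma$ meets $\{\mathrm{RPT},\mathrm{PC}\}$. The same holds with CC in place of DC.*

**(c)** *Each of*
$$\mathrm{RPT}+\neg\mathrm{ASP},\qquad \mathrm{ASP}+\neg\mathrm{RPT},\qquad \neg\mathrm{ASP}+\neg\mathrm{RPT}$$
*is consistent with IZF + DC. In the first and third cases ASP fails already for totally bounded subsets of $[0,1]$.*

This answers the question about mutual implications in the introduction of [10]. To my knowledge, the following three main components are new.

1. RPT implies PC, without choice and for all metric spaces. Hence the two are equivalent in Bishop-style mathematics.
2. ASP is unprovable in IZF + DC, even when RPT and PC are added.
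3. Without choice, PC does not imply RPT, even together with ASP and BD-N.

The second case of (c) is the counterpart of Normann's result for full set theory and arbitrary metric spaces.

Apart from (1), we use only standard facts about topological models and Kolmogorov's maximal inequality.

## 2. The provable implications

Let **MPC** be PC restricted to nondecreasing sequences.

**Theorem 2.1 (IZF).** *RPT implies MPC. MPC implies that every partially Cauchy sequence in any metric space is Cauchy. In particular, RPT ⇒ PC ⇔ MPC.*

*Proof.* Assume RPT, and let $(u_n)$ be nondecreasing and partially Cauchy. Put
$$a_{2k}=u_{k+1}-u_k,\qquad a_{2k+1}=-a_{2k}.$$
Let $\sigma$ be a permutation and $F_m=\{\sigma(0),\dots,\sigma(m-1)\}$. Let $r(k)$ be the least $m$ with $[0,2k+2)\subseteq F_m$, and put $h(k)=1+\max F_{r(k)}$.

Given $m$, let $k=k(m)$ be greatest with $[0,2k)\subseteq F_m$. Then $m<r(k)$, so $F_m\subseteq[0,2h(k))$. The first $2k$ terms cancel, so
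$$\Big|\sum_{j\in F_m}a_j\Big|\le 2\,(u_{h(k)}-u_k).$$
Since $k(m)\to\infty$, the rearranged series converges to $0$. By RPT, $\sum|a_j|$ converges. As $\sum_{j<2k}|a_j|=2(u_k-u_0)$, the sequence $(u_k)$ is Cauchy.

Now assume MPC. Let $(x_n)$ be partially Cauchy in a metric space, and fix $\varepsilon>0$. With $t^+=\max(t,0)$, define
$$u_0=0,\qquad u_n=\max_{i<n}\big(u_i+(d(x_i,x_n)-\varepsilon)^+\big).$$
This is the truncated variation of the sequence, a notion due to Łochowski [8]. Its definition needs no choice. The sequence $(u_n)$ is nondecreasing, and
$$d(x_n,x_m)\le u_m-u_n+\varepsilon\qquad(n<m).\tag{2}$$

Suppose $\delta=\operatorname{diam}\{x_n,\dots,x_m\}\le\varepsilon$. We show by induction that $u_j\le u_n+\delta$ for $n\le j\le m$. For $j>n$, consider the term with index $i$ in the maximum defining $u_j$.

- If $i\ge n$, it equals $u_i$, which is at most $u_n+\delta$.
- If $i<n$, it is at most $u_i+(d(x_i,x_n)-\varepsilon)^++\delta\le u_n+\delta$.

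Hence $(u_n)$ is partially Cauchy, and so Cauchy. By (2), $d(x_n,x_m)<2\varepsilon$ for all large $n,m$. ∎

The next proposition collects the known implications credited above. We include proofs to cover exactly our formulations.

**Proposition 2.2 (IZF + CC).** *PC implies RPT, and BD-N implies PC and ASP.*

*Proof.* **PC ⇒ RPT.** Suppose every rearrangement of $\sum a_n$ converges. Choose signs $s_n=\pm1$ with $s_na_n>-2^{-n}$, so that $|a_n|\le s_na_n+2^{1-n}$. Given a strictly increasing $h$ with $h(n)>n$, put $n_0=0$ and $n_{k+1}=h(n_k)$.

Rearrange each block $[n_k,n_{k+1})$ so that the indices with $s_n=1$ come first. Convergence of this rearrangement shows that the block sums of $s_na_n$, and hence of $|a_n|$, tend to $0$. Each interval $[n,h(n))$ lies within two consecutive blocks. So the partial sums of $\sum|a_n|$ are partially Cauchy, and PC applies.

For the other two implications we use this consequence of BD-N:

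> $(*)$ Let $k:\mathbb N\to\mathbb N$. If for each nondecreasing $h$ there is $K$ such that $k(n)\ge K$ implies $n>h(k(n))$, then $k$ is bounded.

To prove it, take a sequence $(s_j)$ in the range of $k$. Let $n_j$ be least with $k(n_j)=s_j$, put $h(i)=\max_{j\le i}n_j$, and take the corresponding $K$. If $s_j\ge j\ge K$, then $n_j\le h(k(n_j))$, a contradiction. So the range of $k$ is pseudobounded.

**BD-N ⇒ MPC.** Let $(u_n)$ be nondecreasing and partially Cauchy, and let $\varepsilon>0$. For all $j\le n$, select a true alternative from "$u_n-u_j>\varepsilon/2$" and "$u_n-u_j<\varepsilon$". Let $k(n)$ be the largest $j$ for which the first was selected, or $0$ if there is none. Partial Cauchyness gives the hypothesis of $(*)$. If $K$ bounds $k$, then $u_n-u_j<\varepsilon$ for $K<j\le n$.

**BD-N ⇒ ASP.** Let $X,Y$ be anti-Specker, and let $(z_n)$ avoid every point of $X\times Y$. Write $z_n=(x_n,y_n)$, with $x_n=y_n=*$ when $z_n=*$. It suffices to show that $(x_n)$ avoids each $\xi\in X$.

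For $z_n\ne*$ and $1\le j\le n$, select a true alternative from "$d(x_n,\xi)<2^{-j}$" and "$d(x_n,\xi)>2^{-j-1}$". Define $k(n)\le n$ as before.

Given a nondecreasing $h$, let $w_n=y_n$ if $k(n)>0$ and $n\le h(k(n))$, and let $w_n=*$ otherwise. If $n>h(j)$ and $w_n\neq *$, then $k(n)>j$, so $d(x_n,\xi)<2^{-j}$. Since $(z_n)$ avoids every $(\xi,\eta)$, it follows that $(w_n)$ avoids every $\eta\in Y$. Thus $w_n=*$ eventually.

As $k(n)\le n$, this is the hypothesis of $(*)$. If $K$ bounds $k$, then $d(x_n,\xi)>2^{-K-2}$ whenever $n>K$ and $z_n\ne*$. ∎

## 3. Tools for topological models

From now on we argue classically about the full Heyting-valued model over a space $T$. It satisfies IZF [6]. We write $U\Vdash\varphi$ for $U\subseteq[\![\varphi]\!]$, and $p\Vdash\varphi$ for $p\in[\![\varphi]\!]$. The space $T$ *validates* $\varphi$ if $T\Vdash\varphi$. A point is *isolated* if its singleton is open. No separation axioms are assumed.

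We use the standard descriptions from [5, 6]. Over an open set $U$, natural numbers are locally constant functions $U\to\mathbb N$, and reals are continuous functions $U\to\mathbb R$. Internal sequences are external sequences of such objects. Existential statements and disjunctions are witnessed locally. Names can be glued along a partition into open sets.

### Choice and BD-N

Call a base $\mathcal B$ a *partition base* if every open cover of every $U\in\mathcal B$ is refined by a partition of $U$ into members of $\mathcal B$. The following lemma is standard.

**Lemma 3.1.**

(i) *A space with a partition base validates DC.*

(ii) *A locally connected space validates BD-N. In its model every function $\mathbb N\to\mathbb N$ is locally a ground-model function.*

*Proof.* (i) Let $U\in\mathcal B$ force $a\in A$ and $\forall x\in A\,\exists y\in A\,R(x,y)$. Start with $\mathcal P_0=\{U\}$ and $a_U=a$. Recursively partition each $V\in\mathcal P_n$ into sets $V'\in\mathcal B$ with names $a_{V'}$ such that $V'\Vdash a_{V'}\in A\wedge R(a_V,a_{V'})$. These sets form $\mathcal P_{n+1}$. Gluing along $\mathcal P_n$ gives the $n$th term of the required sequence over $U$.

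(ii) Locally constant functions on a connected open set are constant, which gives the second assertion. So an inhabited countable subset of $\mathbb N$ is locally a ground-model set. If it is forced to be pseudobounded, it is pseudobounded in the ground model, and hence bounded. ∎

### Anti-Specker spaces

A sequence in $X\sqcup\{*\}$ over $U$ is given by data $(A_n;x_n)$. Here $A_n=[\![z_n\ne*]\!]\cap U$ is clopen in $U$, and $A_n\Vdash x_n\in X$.

The family $(A_n)$ is *locally finite at $p$* if some neighbourhood of $p$ meets $A_n$ for only finitely many $n$. This says exactly that $p$ forces the sequence to be eventually $*$.

Suppose $p\in U$ and $p\Vdash\xi\in X$. The sequence *clusters at $(p,\xi)$* if, for all $N$, all $\delta>0$ and all sufficiently small neighbourhoods $V$ of $p$, there are $n\ge N$ and $q\in V\cap A_n$ with $d(x_n,\xi)(q)<\delta$. This says exactly that $p$ does not force the sequence to avoid $\xi$. It implies that $(A_n)$ is not locally finite at $p$.

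Unwinding the definition of an anti-Specker space gives the following criterion.

> An open set $O$ forces $X$ to be anti-Specker if and only if, for each open $U\subseteq O$ and each sequence $(A_n;x_n)$ over $U$ that clusters nowhere, $(A_n)$ is locally finite at every point of $U$.

Call an internal set $X\subseteq[0,1]$ *full at $p$* if for every $v\in[0,1]$ there is a real $\xi$ with $p\Vdash\xi\in X$ and $\xi(p)=v$.

**Lemma 3.2.** *If $X$ is full at $p$ and $(A_n;x_n)$ clusters at no $(p,\xi)$, then $(A_n)$ is locally finite at $p$.*

*Proof.* For each $v$ choose such a $\xi$. Since $\xi$ is continuous and is avoided at $p$, there are $N_v$, $\delta_v>0$ and a neighbourhood $V_v$ of $p$ with $|x_n-v|\ge\delta_v$ on $A_n\cap V_v$ for $n\ge N_v$. Finitely many intervals $(v-\delta_v,v+\delta_v)$ cover $[0,1]$. The intersection of the corresponding $V_v$ misses $A_n$ for all large $n$. ∎

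### Partially Cauchy sequences

Let $u_0\le u_1\le\cdots$ be continuous functions on $U$. Then $U$ forces $(u_n)$ to be partially Cauchy exactly when the following holds.

> **(P)** Let $p\in U$ and $\varepsilon>0$, and let $h_n\ge n$ be locally constant integer functions on a common neighbourhood of $p$. Then there are $N$ and a neighbourhood $V$ of $p$ with $u_{h_n(q)}(q)-u_n(q)<\varepsilon$ for all $n\ge N$ and $q\in V$.

Taking constant $h_n$ shows that $u_\infty=\sup_n u_n$ is then finite at each point.

If $u_\infty$ is upper semicontinuous on $U$, then $U$ forces $(u_n)$ to be Cauchy. Indeed, if $u_N(p)>u_\infty(p)-\varepsilon$, then $u_\infty-u_N<2\varepsilon$ near $p$.

Call $p$ a *tight point* if, whenever $p\in\overline{O_n}$ for all $n$, there are finite sets $F_n\subseteq O_n$ such that each neighbourhood of $p$ meets $F_n$ for infinitely many $n$. This is a form of Arhangel'skii's countable fan tightness. Points with a countable neighbourhood base are tight.

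**Lemma 3.3.** *Assume (P). Then $u_\infty$ is upper semicontinuous at $p\in U$ in each of these cases:*

(i) *$p$ is tight;*

(ii) *for each $\varepsilon>0$, the inequality $u_\infty<u_\infty(p)+\varepsilon$ holds at all non-isolated points of some neighbourhood of $p$.*

*Proof.* (i) Otherwise there is $\varepsilon>0$ such that $p$ lies in the closure of every set $O_n=\{q\in U:u_\infty(q)-u_n(q)>\varepsilon\}$. Take $F_n\subseteq O_n$ by tightness, and choose integers $h_n\ge n$ with $u_{h_n}-u_n>\varepsilon$ on $F_n$. This contradicts (P).

(ii) Put $L=u_\infty(p)$, fix $\varepsilon$, and let $B\subseteq U$ be an open neighbourhood as in the hypothesis. The sets
$$K_n=\{q\in B:u_n(q)\ge L+\varepsilon\}$$
increase with $n$, are closed in $B$, omit $p$, and consist of isolated points.

Put $h_n=n$ on $B\setminus K_{n+1}$. For $q\in K_{n+1}$, choose $h_n(q)\ge n$ with $u_{h_n(q)}(q)>u_\infty(q)-\varepsilon$. Each $h_n$ is locally constant. Take $N$ and $V$ from (P), with $V\subseteq B\setminus K_N$.

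Let $q\in V$. If $q$ lies in no $K_n$, then $u_\infty(q)\le L+\varepsilon$. Otherwise $q\in K_{n+1}\setminus K_n$ for some $n\ge N$, and
$$u_\infty(q)<u_n(q)+2\varepsilon<L+3\varepsilon.\qquad∎$$

## 4. DC and RPT do not imply ASP

We construct two anti-Specker spaces in which one and the same sequence clusters, but never at the same place. This follows the pattern of the Novák–Terasaka examples of countably compact spaces whose product is not countably compact.

### A three-layer space

Let $D=\mathbb Q\cap(0,1)$ with its usual topology, and fix disjoint dense sets $D_0,D_1\subseteq D$. Let $W=D\times\{0,1,2\}$, and call $D\times\{j\}$ *layer $j$*. The basic open sets of $W$ are
$$\{(q,2)\},\qquad V\times\{1\},\qquad B(V,M)=(V\times\{0,1\})\cup((V\setminus M)\times\{2\}),$$
where $V$ is clopen in $D$ and $M$ is nowhere dense in $D$. This family is closed under binary intersections. Each singleton $\{(q,2)\}$ is clopen, since its complement is $B(D,\{q\})$.

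**Lemma 4.1.**

(i) *This base is a partition base.*

(ii) *If $(u_n)$ satisfies (P) on an open set $U\subseteq W$, then $u_\infty$ is upper semicontinuous on $U$.*

(iii) *Let $i\in\{0,1\}$, and let the sets $A_n$ be clopen in an open set $U\subseteq W$. Suppose $(A_n)$ is locally finite at all points of $U$ in layers 1 and 2, and at all $(c,0)\in U$ with $c\in D_i$. Then it is locally finite at every point of $U$.*

*Proof.* (i) Take an open cover of $B(V,M)$. For each $q\in V$ choose a neighbourhood $B(V_q,M_q)\subseteq B(V,M)$ of $(q,0)$ inside a member of the cover. Make the countably many clopen sets $V_q$ disjoint by subtracting predecessors. The resulting basic sets cover $V\times\{0,1\}$. Partition the remainder, which lies in layer 2, into singletons. The case $V\times\{1\}$ is similar.

(ii) Points of layers 1 and 2 have countable neighbourhood bases, so Lemma 3.3(i) applies to them. Every neighbourhood of $(q,0)$ contains $(q,1)$. Hence continuous real functions, and therefore also $u_\infty$, agree at these two points. Upper semicontinuity at $(p,1)$ thus gives the hypothesis of Lemma 3.3(ii) at $(p,0)$.

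(iii) Let $(p,0)\in U$. By local finiteness at $(p,1)$, there are $N$ and $B(V,M)\subseteq U$ with $p\in V$ such that $A_n$ misses $V\times\{1\}$ for $n\ge N$. Being open, these $A_n$ also miss $V\times\{0\}$. Put
$$G=\{q\in V:(q,2)\in A_n\text{ for some }n\ge N\}.$$

Let $c\in D_i\cap V$. The sets $A_n$ with $n\geq N$ are closed in $U$, omit $(c,0)$, and form a family locally finite at $(c,0)$. So some neighbourhood $B(V_c,M_c)$ of $(c,0)$ misses them all, and $G\cap V_c\subseteq M_c$ is nowhere dense.

Since $D_i\cap V$ is dense in $V$, the set $G$ is nowhere dense. Then $B(V,M\cup G)$ is a neighbourhood of $(p,0)$ that misses every $A_n$ with $n\ge N$. ∎

### Iteration

To obtain the negation of ASP, we make its failures dense. For a space $Z$, let $Z^\sharp$ be the set of nonempty finite sequences from $Z$. Its basic open sets are
$$[s,U]=\{swr: w\in U,\ r\in Z^{<\omega}\}\qquad(s\in Z^{<\omega},\ U\subseteq Z\text{ open}),$$
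where juxtaposition is concatenation. This space has three properties.

- **(♯1)** The sets $[s,U]$ with $w\in U$ form a neighbourhood base at $sw$. Each contains $[sw,Z]$. So every nonempty open set contains a set of the form $[s',Z]$.
- **(♯2)** The continuous real functions on $[s,U]$ are exactly the lifts of continuous real functions on $U$ along the continuous map $swr\mapsto w$. Indeed, every neighbourhood of $sw$ contains $swr$, and $w\mapsto sw$ is continuous. The same holds for locally constant functions and for clopen sets.
- **(♯3)** If $\mathcal B$ is a partition base of $Z$, then $\{[s,U]:s\in Z^{<\omega},\,U\in\mathcal B\}$ is a partition base of $Z^\sharp$. Indeed, by (♯1) every open cover of $[s,U]$ is refined by sets $[s,U_w]$ with $w\in U_w\subseteq U$, and it suffices to refine the cover $(U_w)$ of $U$.

**Proposition 4.2.** *If $W$ is an open subspace of $Z$, then $Z^\sharp$ validates the negation of ASP, even of ASP restricted to totally bounded subsets of $[0,1]$.*

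*Proof.* Fix $s$ and work over $[s,W]$. Let $t$ be the real obtained by lifting $(q,j)\mapsto q$. Enumerate $D$ without repetition as $(q_n)$. Let $z_n$ be $0$ on $[s,\{(q_n,2)\}]$ and $*$ elsewhere. Let $\theta$ be the statement "$(z_n)$ is eventually $*$".

The statement $\theta$ is forced at $sw$ when $w$ is in layer 1 or 2. It is also forced on each open set $[sw,Z]$, which meets at most one of the sets $[s,\{(q_n,2)\}]$. It is not forced at $sw$ when $w$ is in layer 0, because $V\setminus M$ is infinite whenever $V\neq\emptyset$.

For $i=0,1$, define in the model
$$X_i=\{x\in[0,1]:\ x>0\ \vee\ \theta\ \vee\ \exists c\in D_i\ (x=|t-c|)\}.$$
Both sets contain $(0,1]$, so they are totally bounded.

*Each $X_i$ is anti-Specker.* It is full at every point forcing $\theta$. It is also full at $s(c,0)$ for $c\in D_i$, as witnessed by the positive constants and by $|t-c|$.

Take a nowhere clustering sequence $(A_n;x_n)$ over an open set $O\subseteq[s,W]$. By Lemma 3.2, $(A_n)$ is locally finite at all points of $O$ of these two kinds. Any other point of $O$ has the form $s(p,0)$, and so has a neighbourhood $[s,U]\subseteq O$. There the $A_n$ are lifts of clopen subsets of $U$, by (♯2). Lemma 4.1(iii) gives local finiteness at $s(p,0)$.

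*The product is not forced to be anti-Specker.* Since $z_n\ne*$ implies $\theta$, the pairs $(z_n,z_n)$ form a sequence in $(X_0\times X_1)\sqcup\{*\}$, where $(*,*)$ is read as $*$.

Argue in the model, and let $(\xi,\eta)\in X_0\times X_1$. If $\xi>0$, $\eta>0$ or $\theta$ holds, the sequence avoids $(\xi,\eta)$. In the remaining case, $\xi=|t-c|$ and $\eta=|t-c'|$ with $c\in D_0$ and $c'\in D_1$. Then
$$\max(\xi,\eta)\ge|c-c'|/2>0,$$
so again the sequence avoids $(\xi,\eta)$.

Thus the sequence avoids every point of the product, although $[s,W]\not\Vdash\theta$. So no $[s,W]$ forces the restricted form of ASP. By (♯1), no nonempty open set does. ∎

**Theorem 4.3.** *$W^\sharp$ validates DC + RPT + PC + ¬ASP.*

*Proof.* DC follows from Lemma 4.1(i), (♯3) and Lemma 3.1.

By (♯1) and (♯2), a sequence satisfying (P) on $[s,U]$ is the lift of a sequence satisfying (P) on $U$. By Lemma 4.1(ii), its supremum is upper semicontinuous. So MPC is valid, and Theorem 2.1 and Proposition 2.2 give PC and RPT.

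Proposition 4.2 gives ¬ASP. ∎

## 5. DC and ASP do not imply RPT

We use a variant of Erdős space. Lemma 5.1(ii) below is Erdős's argument [4], which Schröder [12] applied to the continuous functionals.

Let $E$ be the set of summable sequences of nonnegative rationals, with the $\ell^1$ norm. Let $\tau$ be the topology generated by the norm-open sets and the cylinders
$$[p|k]=\{q:q_j=p_j\text{ for all }j<k\}.$$
It is second countable. The sets $N_k(p)=\{q\in[p|k]:\|q-p\|_1<1/k\}$, for $k\ge1$, form a $\tau$-neighbourhood base at $p$.

**We give $E$ the coarser topology whose base consists of the $\tau$-clopen sets.** Unqualified topological terms refer to this coarser topology. The two topologies have the same clopen sets.

Every cover of a clopen set by clopen subsets has a countable subcover, which can be made disjoint. So the clopen sets form a partition base.

**Lemma 5.1.**

(i) *A sequence of clopen subsets of a clopen set $U$ that is $\tau$-locally finite throughout $U$ is locally finite throughout $U$.*

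(ii) *Every nonempty clopen set is unbounded in norm.*

*Proof.* (i) Each union $\bigcup_{n\ge N}A_n$ is $\tau$-clopen, hence clopen, and each point lies outside one of these unions.

(ii) Suppose $C$ is nonempty, clopen and bounded. The truncations of a point $\tau$-converge to it, so $C$ contains a point $p^k$ supported below some $k$. Write $e_j$ for the unit vectors. For $j\ge k$, let
$$p^{j+1}=p^j+m_j2^{-j}e_j,$$
where $m_j\ge0$ is the largest integer for which this point is in $C$.

The $p^j$ are bounded in norm, so they are the truncations of a point $p\in E$. Both $p^{j+1}\in C$ and $p^{j+1}+2^{-j}e_j\notin C$ tend to $p$ in $\tau$. This contradicts the clopenness of $C$. ∎

**Theorem 5.2.** *$E$ validates DC + ASP + ¬PC + ¬RPT.*

*Proof.* DC follows from Lemma 3.1.

**¬PC and ¬RPT.** Put $u_n(q)=\sum_{j<n}q_j$. These functions are locally constant. Given $\varepsilon>0$ and locally constant $h_n\ge n$ on a clopen set $U$, the sets
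$$\{q\in U:u_{h_n(q)}(q)-u_n(q)\ge\varepsilon\}$$
are clopen. If $\sum_{j\ge N}p_j<\varepsilon/2$, those with $n\ge N$ miss the $\varepsilon/2$-ball about $p$. By Lemma 5.1(i) they form a locally finite family, so (P) holds.

If some point forced $(u_n)$ to be Cauchy, the norm would be bounded on a neighbourhood of it, contrary to Lemma 5.1(ii). So ¬PC is valid, and Theorem 2.1 gives ¬RPT.

**ASP.** Let a clopen set $U$ force $X$ and $Y$ to be anti-Specker. Let $(A_n;(x_n,y_n))$ be a sequence over $U$ such that $(A_n)$ is not locally finite throughout $U$. We show that it clusters.

By Lemma 5.1(i), $(A_n)$ fails to be $\tau$-locally finite at some $p\in U$. Pass to a subsequence such that $A_k$ meets $N_k(p)$ for all $k\geq1$, and put $B_k=A_k\cap[p|k]$.

In both topologies, $(B_k)$ fails to be locally finite at $p$ and nowhere else. As $X$ is anti-Specker, $(B_k;x_k)$ therefore clusters at some $(p,\xi)$. Choose a clopen neighbourhood $U'\subseteq U$ of $p$ forcing $\xi\in X$.

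Using the partition property, choose for each $j\ge1$ a clopen set $B_k^j\subseteq B_k\cap U'$ such that
$$d(x_k,\xi)<2/j\ \text{ on }B_k^j,\qquad d(x_k,\xi)>1/j\ \text{ on }(B_k\cap U')\setminus B_k^j.$$
For fixed $j$, clustering shows that $(B_k^j)_k$ is not locally finite at $p$. By Lemma 5.1(i) it fails to be $\tau$-locally finite at some point, and that point can only be $p$. So we can choose $k_1<k_2<\cdots$ such that $C_j=B^j_{k_j}$ meets $N_j(p)$.

Again $(C_j)$ fails to be locally finite exactly at $p$. As $Y$ is anti-Specker, $(C_j;y_{k_j})$ clusters at some $(p,\eta)$. Since $d(x_{k_j},\xi)<2/j$ throughout $C_j$, the original sequence clusters at $(p,(\xi,\eta))$. ∎

**Corollary 5.3.** *For $Z=W\sqcup E$, the space $Z^\sharp$ validates DC + ¬ASP + ¬RPT.*

*Proof.* DC follows from (♯3), and ¬ASP from Proposition 4.2.

Lift the sequence $(u_n)$ above to $[s,E]$. By (♯1) and (♯2), it satisfies (P) at each point $sp$ with $p\in E$, and it is not forced to be Cauchy there. On each open set $[sp,Z]$ it is a fixed convergent ground-model sequence, so (P) holds at the remaining points too.

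Hence no $[s,E]$ forces PC. By (♯1), ¬PC is valid, and so is ¬RPT. ∎

## 6. Separations without choice

Let $c_{00}$ be the space of finitely supported real sequences, with the topology given by a family $\mathcal S$ of seminorms. Let $T_{\mathcal S}=c_{00}\times\{0,1\}$. Its basic open sets are the singletons $\{(x,1)\}$ and the sets $V\times\{0,1\}$ with $V$ open and convex. We regard continuous functions on $c_{00}$ as functions on $T_{\mathcal S}$.

**Lemma 6.1.** *$T_{\mathcal S}$ is locally connected and validates BD-N and ASP.*

*Proof.* The sets $V\times\{0\}$ and the pairs $\{(x,0),(x,1)\}$ are connected. Hence all basic open sets are connected, and Lemma 3.1 gives BD-N.

Let a nonempty connected open set $U$ force $X$ and $Y$ to be anti-Specker, and let $(A_n;(x_n,y_n))$ be a sequence over $U$. Each $A_n$ is $\emptyset$ or $U$. If the family is not locally finite, then $A_n=U$ for infinitely many $n$.

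Pick an isolated point $w\in U$. The anti-Specker property of $X$ over the open set $\{w\}$ gives $\xi$ and a subsequence of these indices along which $d(x_n,\xi)(w)\to0$. That of $Y$ gives $\eta$ and a further subsequence along which $d(y_n,\eta)(w)\to0$. So the sequence clusters at $(w,(\xi,\eta))$. ∎

**Theorem 6.2.** *IZF + BD-N + ASP + PC does not prove RPT.*

*Proof.* For each linear order $\prec$ of $\mathbb N$, put
$$\|x\|_\prec=\max\Big\{\Big|\sum_{j\in I}x_j\Big|: I\text{ is an initial segment of }\prec\Big\}.$$
Let $\mathcal S$ consist of these seminorms. The coordinates $a_n(x)=x_n$ are continuous, since $|x_n|\le2\|x\|_\prec$. Lemma 6.1 gives BD-N and ASP.

*PC is valid.* By Lemma 3.3(i) and Theorem 2.1, it suffices to show that every point is tight. This is trivial for isolated points. Suppose $(p,0)\in\overline{O_n}$ for all $n$.

The linear orders of $\mathbb N$ form a compact subspace $\mathrm{LO}$ of $2^{\mathbb N\times\mathbb N}$. For $n\ge1$ and $(x,i)\in O_n$, consider the set
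$$\{(\prec_1,\dots,\prec_n)\in\mathrm{LO}^n:\ \max_l\|x-p\|_{\prec_l}<1/n\}.$$
It is open, because the condition depends only on the restrictions of the orders to the finite support of $x-p$. These sets cover $\mathrm{LO}^n$, because $(p,0)\in\overline{O_n}$. Let $F_n\subseteq O_n$ index a finite subcover, and let $F_0=\emptyset$.

A neighbourhood of $(p,0)$ given by $m$ orders and a radius $\varepsilon$ then meets $F_n$ for every $n\ge\max(m,1/\varepsilon)$. So $(p,0)$ is tight.

*Every rearrangement of $\sum a_n$ converges.* By Lemma 3.1(ii) it suffices to consider a ground-model permutation $\sigma$. Let $\prec$ be the order $\sigma(0)\prec\sigma(1)\prec\cdots$. Given $p$, take $N$ such that the support of $p$ lies in $\{\sigma(n):n<N\}$. If $\|x-p\|_\prec<\varepsilon$ and $m'\ge m\ge N$, then
$$\Big|\sum_{m\le n<m'}x_{\sigma(n)}\Big|<2\varepsilon.$$
So the rearranged partial sums are forced to be Cauchy.

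*No point $(p,0)$ forces absolute convergence.* Fix a neighbourhood given by orders $\prec_1,\dots,\prec_m$ and a radius $\varepsilon$. Fix any $N$ beyond the support of $p$, and an integer $L>m/\varepsilon^2$. Let
$$v=\frac1L\sum_{N\le j<N+L}s_je_j,$$
with independent uniform signs $s_j$.

Kolmogorov's maximal inequality states that, for independent centred random variables, the probability that some partial sum has absolute value at least $\varepsilon$ is at most the total variance divided by $\varepsilon^2$. Applied in the order $\prec_l$, it gives
$$\Pr(\|v\|_{\prec_l}\ge\varepsilon)\le \frac1{L\varepsilon^2}.$$
Since $m/(L\varepsilon^2)<1$, some choice of signs puts $p+v$ in the given neighbourhood. But $\sum_{j\ge N}|a_j(p+v)|=1$. Hence RPT is not valid. ∎

**Theorem 6.3.** *IZF + BD-N + ASP does not prove PC.*

*Proof.* We adapt the space of [10, §6]. Let $\mathcal S$ consist of the seminorms
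$$\|x\|_h=\sup_n\sum_{n\le j\le h(n)}|x_j|$$
for increasing $h$ with $h(n)\ge n$. Any finitely many of them are dominated by a single one. Lemma 6.1 gives BD-N and ASP.

Put $u_n(x)=\sum_{j<n}|x_j|$. If $n$ is beyond the support of $p$ and $\|x-p\|_h<\varepsilon$, then $u_{h(n)}(x)-u_n(x)<\varepsilon$. By Lemma 3.1(ii), $(u_n)$ is forced to be partially Cauchy.

Now fix $p$, $h$, $\varepsilon$, and $N$ beyond the support of $p$. Choose $L>1/\varepsilon$ and indices $N\le j_1<\dots<j_L$ with $j_{l+1}>h(j_l)$. Each interval $[n,h(n)]$ contains at most one $j_l$. So $v=L^{-1}\sum_l e_{j_l}$ satisfies $\|v\|_h<\varepsilon$, while $(u_\infty-u_N)(p+v)=1$. Hence $(p,0)$ does not force $(u_n)$ to be Cauchy. ∎

**Theorem 6.4.** *The real interval $(0,1)$ validates BD-N + RPT + PC + ¬ASP.*

*Proof.* BD-N follows from Lemma 3.1, and PC will follow from RPT.

Suppose $U$ forces every rearrangement of $\sum a_n$ to converge, but does not force absolute convergence. Then there are $p\in U$, $\varepsilon>0$, points $q_k\to p$ and finite integer intervals $J_0<J_1<\cdots$ with
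$$\sum_{n\in J_k}|a_n(q_k)|>\varepsilon.$$
Let $\sigma$ permute each $J_k$ so that the indices with $a_n(q_k)\ge0$ come first, and fix all other indices. At $q_k$, some consecutive stretch of the rearranged series within $J_k$ has a sum of absolute value greater than $\varepsilon/2$. So $p$ does not force this rearrangement to converge, a contradiction. Thus RPT is valid.

Let $t$ be the identity function on $(0,1)$. With $D_0,D_1$ as in Section 4, put
$$X_i=\{x\in[0,1]:x>0\ \vee\ \exists c\in D_i\ (x=|t-c|)\}.$$
The set $X_i$ is full at each point of $D_i$. Over an open interval $U$, each set $A_n$ of a sequence is $\emptyset$ or $U$. If the sequence clusters nowhere, Lemma 3.2 at a point of $D_i\cap U$ shows that $A_n$ is eventually empty. So $X_i$ is anti-Specker.

As in Proposition 4.2, every $(\xi,\eta)\in X_0\times X_1$ satisfies $\max(\xi,\eta)>0$. Thus $(2^{-n},2^{-n})$ avoids every point of $X_0\times X_1$ and is never $*$. ∎

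## 7. Proof of the Main Theorem

Theorem 2.1 and Proposition 2.2 give all the implications asserted in (a) and (b). For the converses it suffices, for each $\varphi$, to treat the largest $\Gamma$ not covered by those implications.

| Base theory | $\Gamma$ | Does not prove | By |
|---|---|---|---|
| IZF + DC (hence also IZF) | ASP, RPT, PC | BD-N | (1) |
| IZF + DC | RPT, PC | ASP | Theorem 4.3 |
| IZF + DC | ASP | RPT or PC | Theorem 5.2 |
| IZF | BD-N, ASP, PC | RPT | Theorem 6.2 |
| IZF | BD-N, ASP | PC | Theorem 6.3 |
| IZF | BD-N, RPT, PC | ASP | Theorem 6.4 |

The implications in (b) use only CC, and the countermodels for (b) satisfy DC. So (b) holds for both choice principles. Part (c) follows from Proposition 4.2, Theorem 4.3, Theorem 5.2 and Corollary 5.3. ∎
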